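\documentclass[preprint]{elsarticle}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}
\biboptions{sort&compress}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{condition}{Condition}
\newtheorem{remark}{Remark}

\newcommand{\fN}{\mathfrak{N}}
\newcommand{\La}{\mathcal{L}}
\newcommand{\Ln}{\widehat{\mathcal{L}}_{n}}

\begin{document}
\begin{frontmatter}
\title{A single-partition proof of Wasserstein convergence rates for empirical measures of point processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give a short proof of the theorem of Huang, Jiang and Wang on the rate at which the empirical measure of a point process approaches its law in Wasserstein distance. The original proof combines truncation, a telescoping decomposition and a multiscale transport estimate. We replace all three by one coupling along one partition of the space of counting measures, keeping the hypotheses, the range $1\le p<\infty$ and the constant in the exponent. We then derive the companion lower bound from a union bound. Finally, we show that for geometric point counts and under a regularity condition, the same two arguments give the exact order of the error, including its logarithmic factor.
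\end{abstract}
\end{frontmatter}

\section{Introduction}

A finite point process is a random counting measure, and the most direct estimate of its law from $n$ independent realizations is their empirical measure. Once counting measures are compared by matching their points, as in \cite{SX,MSM}, the error of this estimate can be measured by a Wasserstein distance $W_p$. The number of points is in general unbounded, so the space in which the transport takes place has neither finite diameter nor finite dimension.

Huang, Jiang and Wang \cite{HJW} found the rate of convergence in this setting. Suppose that the points lie in a compact space of Minkowski dimension $d$, and that the probability of seeing $m$ points is $O(e^{-\lambda m})$. Their main result \cite[Theorem~2]{HJW} states that, for each $\kappa>0$ and all large $n$, the expected error is at most
\begin{equation}\label{eq:HJW}
C(\log n)^{1+\frac1{2p}}\exp\left(-2\sqrt{\frac{\lambda\log n}{p(d+\kappa)}}\right).
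\end{equation}
Their lower bound \cite[Theorem~3]{HJW} shows that, apart from $\kappa$, the constant in the exponent cannot be improved.

Their proof belongs to the multiscale approach, which goes back to Dudley \cite{Dudley} and was developed in \cite{DSS,BLG,FG,WB,Lei}. The process is truncated to a compact set, and the truncated law is decomposed according to the number of points. Two propositions of Weed and Bach \cite{WB} on nested partitions are applied to each component. The resulting sum over scales is estimated in three separate ranges, and the truncation level is then optimized. The purpose of the present paper is to show that one partition, with no truncation, is enough.

The reason is that \eqref{eq:HJW} decays more slowly than every power of $n$. Fix $a<1$ and, for every $m$, cut the set of $m$-point configurations into at most $n^a$ cells. The sample determines the masses of the cells up to a total error of order $n^{-(1-a)/2}$, which is negligible however crudely the misplaced mass is moved. Only the diameters of the cells matter. Using $n^a$ cells instead of $n$ multiplies the exponent by $\sqrt a$, and this is absorbed by $\kappa$. The proof needs only the variance of a binomial variable and the Cauchy--Schwarz, Jensen and arithmetic--geometric mean inequalities.

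Each ingredient has precedents. Our coupling is one step of the classical construction used in \cite{DSS,FG,Lei}, and \cite{HJW} applies it to the partition by number of points; the leftover mass is charged as in the weighted total variation bound \cite[Theorem~6.15]{Villani}. Comparing an empirical measure with its law through a single quantizer is the method of Canas and Rosasco \cite{CR}. That the finest scale can suffice for slow rates is visible in the treatment of Gaussian measures by Boissard and Le Gouic \cite{BLG}, and it is used, after a truncation, by He and Yuan \cite[Proposition~4.6]{HY} for It\^o processes. Boedihardjo \cite{Boe} gives general multiscale bounds in terms of quantization errors. A resolution that depends on the number of points was used by Aurzada, Dereich, Scheutzow and Vormoor \cite{ADSV} to quantize jump processes; see also \cite{LP}. Rounding a configuration point by point, and extracting the exponent from the arithmetic--geometric mean inequality, are both taken from \cite{HJW}. Our contribution is to show that these elementary steps alone give the full theorem.

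For the lower bound we keep the small-ball idea of \cite{Dudley,HJW}, but apply it directly, without covering numbers of measures. As a by-product of the two proofs, we obtain matching bounds up to constant factors for processes with geometric point counts. This last result appears to be new, and it is not needed for the others.

Section~\ref{sec:setting} fixes the setting. Section~\ref{sec:upper} contains the whole proof of the main theorem and treats the Poisson case. Section~\ref{sec:lower} proves the lower bound, and Section~\ref{sec:exact} determines the exact order.

\section{Metrics for counting measures and point processes}\label{sec:setting}

Let $(S,\rho)$ be a compact metric space and $\fN$ the set of finite counting measures on $S$. We write $|\mu|=\mu(S)$ and $\fN_m=\{\mu\in\fN:|\mu|=m\}$. Throughout, $D$ is a metric on $\fN$ subject to the following condition from \cite{HJW}, where examples can be found.

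\begin{condition}\label{cond}
For some constants $c_D,C_D\in(0,\infty)$ and all $\mu,\nu\in\fN$:
\begin{enumerate}[(i)]
\item if $\mu=\sum_{i=1}^m\delta_{x_i}$ and $\nu=\sum_{i=1}^m\delta_{y_i}$, then $D(\mu,\nu)=\min_\pi\sum_{i=1}^m\rho(x_{\pi(i)},y_i)$, where $\pi$ runs over the permutations of $\{1,\dots,m\}$;
\item $D(\mu,\nu)\le C_D(|\mu|\vee|\nu|)$;
\item $D(\mu,\nu)\ge c_D\bigl||\mu|-|\nu|\bigr|$.
\end{enumerate}
\end{condition}

By (iii) each $\fN_m$ is open, and by (i) it is the quotient of the compact space $S^m$ by permutations. Thus $D$ induces the weak topology, and its Borel $\sigma$-algebra is the usual one, generated by the counts $\mu\mapsto\mu(B)$ of Borel sets $B\subseteq S$; see \cite{Kallenberg}.

Fix $p\in[1,\infty)$. For probability measures $Q,Q'$ on $\fN$, set
\[
W_p^p(Q,Q')=\inf_\gamma\int D^p(\mu,\nu)\,d\gamma(\mu,\nu),
\]
the infimum being over all couplings $\gamma$ of $Q$ and $Q'$. Let $\eta$ be a point process, that is, a random element of $\fN$, and let $\eta_1,\dots,\eta_n$ be independent copies of it. We denote the law of $\eta$ by $\La$ and put
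\[
\Ln=\frac1n\sum_{i=1}^n\delta_{\eta_i},\qquad q_m=P(|\eta|=m).
\]

\section{Upper bounds for the Wasserstein distance}\label{sec:upper}

In this section, we construct the partition, couple $\Ln$ with $\La$ along it, and read off the rate.

\subsection{Covering numbers and cells}

Let $\mathcal M_\varepsilon(S)$ be the least number of closed balls of radius $\varepsilon/2$ that cover $S$. The Minkowski dimension of $S$ is
\[
d=\dim_M(S)=\limsup_{\varepsilon\to0}\frac{\log\mathcal M_\varepsilon(S)}{\log(1/\varepsilon)}.
\]
For every $\beta>d$ there is therefore a constant $A>0$ such that
\begin{equation}\label{eq:cover}
\mathcal M_\varepsilon(S)\le(A/\varepsilon)^\beta\qquad\text{for }0<\varepsilon<\operatorname{diam}(S).
\end{equation}

\begin{lemma}\label{lm:cells}
Suppose \eqref{eq:cover} holds. For every integer $m\ge1$ and real $N\ge1$, the space $\fN_m$ has a partition into at most $N$ Borel cells of diameter at most $AmN^{-1/(\beta m)}$.
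\end{lemma}

\begin{proof}
Let $x\ge1$ and $\varepsilon=Ax^{-1/\beta}$. Then $S$ splits into $k\le x$ Borel sets $B_1,\dots,B_k$ of diameter at most $\varepsilon$: take $S$ itself if $\varepsilon\ge\operatorname{diam}(S)$, and otherwise make the balls given by \eqref{eq:cover} disjoint. Put two elements of $\fN_m$ in the same cell when they have the same count vector $(\mu(B_1),\dots,\mu(B_k))$. Their points can then be matched inside the sets $B_i$, so their distance is at most $m\varepsilon$ by Condition~\ref{cond}(i). There are at most $k^m$ cells. Now take $x=N^{1/m}$.
\end{proof}

\subsection{Coupling along one partition}

\begin{lemma}\label{lm:coupling}
Suppose that, for each $m\ge1$, the space $\fN_m$ is partitioned into at most $N$ Borel cells of diameter at most $\Delta_m$. Then
\[
E\left[W_p^p(\Ln,\La)\right]\le\sum_{m\ge1}q_m\Delta_m^p+C_D^p\sqrt{\frac Nn}\,\sum_{m\ge1}m^p\sqrt{q_m}.
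\]
\end{lemma}

\begin{proof}
Regard the singleton $\fN_0$ as one more cell. In each cell $F$, couple the common mass $w_F=\Ln(F)\wedge\La(F)$ by the measure $w_F\,\Ln(\cdot\mid F)\otimes\La(\cdot\mid F)$, read as zero if $w_F=0$. Altogether this costs at most $\sum_{m\ge1}q_m\Delta_m^p$.

What remains of $\Ln$ and $\La$ are nonnegative measures $R$ and $R'$ of equal total mass, with $R(F)+R'(F)=|\Ln(F)-\La(F)|$ for every cell $F$. If they are nonzero, couple them by their normalized product. Condition~\ref{cond}(ii) gives $D^p(\mu,\nu)\le C_D^p(|\mu|^p+|\nu|^p)$, so this costs at most $C_D^p\int|\mu|^p\,d(R+R')(\mu)$. Hence
\[
W_p^p(\Ln,\La)\le\sum_{m\ge1}q_m\Delta_m^p+C_D^p\sum_{m\ge1}m^p\sum_{F\subseteq\fN_m}|\Ln(F)-\La(F)|.
\]
The variable $\Ln(F)$ has mean $\La(F)$ and variance at most $\La(F)/n$. By the Cauchy--Schwarz inequality, the innermost sum has expectation at most $\sum_{F\subseteq\fN_m}\sqrt{\La(F)/n}\le\sqrt{Nq_m/n}$.
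\end{proof}

\subsection{An upper bound}

The assumptions are those of \cite{HJW}:
\begin{enumerate}[label=(A\arabic*)]
\item $0<d<\infty$;
\item $q_m\le K_1e^{-\lambda m}$ for all $m\ge0$, where $K_1,\lambda>0$ are constants.
\end{enumerate}

\begin{theorem}\label{thm:upper}
Assume (A1) and (A2), and let $\kappa>0$. There is an $n_0$, depending only on $(S,\rho)$, $C_D$, $K_1$, $\lambda$, $p$ and $\kappa$, such that for $n\ge n_0$,
\[
E\left[W_p(\Ln,\La)\right]\le\left(E\left[W_p^p(\Ln,\La)\right]\right)^{1/p}\le\exp\left(-2\sqrt{\frac{\lambda\log n}{p(d+\kappa)}}\right).
\]
\end{theorem}

\begin{proof}
The first inequality is Jensen's. Let $\beta>d$, $0<a<1$ and $t>0$. Take the cells of Lemma~\ref{lm:cells} with $N=n^a$, so that $\Delta_m^p=A^pm^pe^{-ap\log n/(\beta m)}$. Since
\[
tm+\frac{ap\log n}{\beta m}\ge2\sqrt{\frac{atp\log n}{\beta}},
\]
Lemma~\ref{lm:coupling} gives, for every $n\ge1$,
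\begin{equation}\label{eq:master}
\begin{split}
E\left[W_p^p(\Ln,\La)\right]\le{}&A^p\,e^{-2\sqrt{(at/\beta)\,p\log n}}\sum_{m\ge1}m^pe^{tm}q_m\\
&+C_D^p\,n^{-(1-a)/2}\sum_{m\ge1}m^p\sqrt{q_m}.
\end{split}
\end{equation}
Choose $\beta>d$, $a<1$ and $t<\lambda$ so close to $d$, $1$ and $\lambda$ that $at/\beta>\lambda/(d+\kappa)$. By (A2), both series are bounded in terms of $K_1$, $\lambda$, $t$ and $p$. Both terms in \eqref{eq:master} are therefore $o\bigl(e^{-2\sqrt{\lambda p\log n/(d+\kappa)}}\bigr)$, and it remains to take $p$th roots.
\end{proof}

\begin{remark}
Theorem~2 of \cite{HJW} makes two assertions for large $n$: the bound \eqref{eq:HJW}, and the same bound with $2\kappa$ in place of $\kappa$ and without the logarithmic factor. Theorem~\ref{thm:upper} gives both with $C=1$. As in \cite{HJW}, the threshold for $n$ depends on $S$ through the constant in \eqref{eq:cover}.
\end{remark}

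\subsection{Example: Poisson point processes}

The faster rate obtained for Poisson processes in \cite[Section~4.4]{HJW} follows from \eqref{eq:master} by a different choice of $t$. Assume (A1), and let $|\eta|$ be Poisson with mean $\Lambda<\infty$. The second series in \eqref{eq:master} converges. The first is at most $E[e^{(p+t)|\eta|}]\le\exp(\Lambda e^{p+t})$. For $n\ge3$ and $t=\frac12\log\log n$, the first term of \eqref{eq:master} is thus at most
\[
A^p\exp\left(\Lambda e^p\sqrt{\log n}-\sqrt{(2ap/\beta)\log n\,\log\log n}\right).
\]
Choosing $a/\beta>1/(d+\kappa)$, we obtain, for all large $n$,
\[
E\left[W_p(\Ln,\La)\right]\le\exp\left(-\sqrt{\frac{2\log n\,\log\log n}{p(d+\kappa)}}\right).
\]

\section{Lower bounds for the Wasserstein distance}\label{sec:lower}

We next bound from below the distance between $\La$ and an arbitrary probability measure supported on at most $n$ configurations. Such a bound applies to every realization of $\Ln$.

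\subsection{Janossy measures}

For $m\ge1$ with $q_m>0$, the normalized Janossy measure $\widetilde J_m$ is the conditional law on $S^m$, given $|\eta|=m$, of the points of $\eta$ listed in uniformly random order. The assumption made in \cite{HJW} is the following.
\begin{enumerate}[label=(A\arabic*),start=3]
\item There are a finite measure $\theta$ on $S$ and constants $K_2,\sigma>0$ such that $\widetilde J_m\le\theta^{\otimes m}$ whenever $m\ge1$ and $q_m>0$, and every closed ball of radius $\varepsilon>0$ has $\theta$-measure at most $K_2\varepsilon^\sigma$.
\end{enumerate}
For $r\ge0$, put
\[
V_m(r)=\sup_{x\in S^m}\theta^{\otimes m}\Bigl\{y\in S^m:\sum_{i=1}^m\rho(x_i,y_i)<r\Bigr\}.
\]
The set in braces lies in a product of $m$ balls of radius $r$, so $V_m(r)\le(K_2r^\sigma)^m$.

\subsection{A lower bound}

\begin{lemma}\label{lm:lower}
Assume (A3). For $m\ge1$, let $r_m\in[0,c_D]$ satisfy $n\,m!\,V_m(r_m)\le1/2$. If the probability measure $Q$ is supported on at most $n$ elements of $\fN$, then
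\[
W_p^p(Q,\La)\ge\frac12\sum_{m\ge1}q_mr_m^p.
\]
\end{lemma}

\begin{proof}
Let $T$ be the support of $Q$. Every coupling of $Q$ and $\La$ costs at least $E[D(\eta,T)^p]$. Condition on $|\eta|=m$, where $q_m>0$, and list the points of $\eta$ in random order as $y_1,\dots,y_m$. Suppose that $D(\eta,\nu)<r_m$ for some $\nu\in T$. By Condition~\ref{cond}(iii), $\nu$ has $m$ points, and by (i), some ordering $x_1,\dots,x_m$ of them satisfies $\sum_i\rho(x_i,y_i)<r_m$. A union bound over $\nu$ and the orderings gives
\[
P\bigl(D(\eta,T)<r_m\bigm||\eta|=m\bigr)\le n\,m!\,V_m(r_m)\le\tfrac12.
\]
The event $|\eta|=m$ therefore contributes at least $q_mr_m^p/2$ to $E[D(\eta,T)^p]$.
\end{proof}

\begin{theorem}\label{thm:lower}
Assume (A3), and let $0<\kappa<\sigma$. There is an $n_0$, depending only on $\sigma$, $\kappa$, $c_D$ and $K_2$, such that for $n\ge n_0$ and every realization of the sample,
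\[
W_p^p(\Ln,\La)\ge\frac12\sum_{1\le m\le(\log n)^{2/3}}q_m\,n^{-\frac{p}{m(\sigma-\kappa)}}.
\]
\end{theorem}

\begin{proof}
Take $r_m=n^{-1/(m(\sigma-\kappa))}$ for $m\le(\log n)^{2/3}$, and $r_m=0$ otherwise. In the first range,
\[
r_m\le e^{-(\log n)^{1/3}/\sigma}\qquad\text{and}\qquad n\,m!\,V_m(r_m)\le(K_2m)^m\,n^{-\kappa/(\sigma-\kappa)}.
\]
Both bounds tend to zero uniformly over this range, since $(K_2m)^m\le n^{o(1)}$ there. Hence Lemma~\ref{lm:lower} applies for large $n$.
\end{proof}

\begin{remark}
Keeping only the largest term of the sum, and lowering $1/2$ to $2^{-(2p+1)}$, gives Theorem~3 of \cite{HJW}.
\end{remark}

\section{A further implication: the exact order}\label{sec:exact}

One may ask whether a multiscale argument could improve on a single partition once the slack $\kappa$ is removed. In the regular case below, it could gain at most a constant factor. We write $f\asymp g$ when $f/g$ is eventually bounded above and below by positive constants, and set
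\[
\psi_n=(\log n)^{\frac12-\frac1{2d}+\frac1{4p}}\exp\left(-2\sqrt{\frac{\lambda\log n}{pd}}\right).
\]

\begin{theorem}\label{thm:exact}
Assume (A1) and (A2), and suppose that \eqref{eq:cover} holds with $\beta=d$. Then $E[W_p^p(\Ln,\La)]=O(\psi_n^p)$. If, in addition, (A3) holds with $\sigma=d$, and $q_m\ge K_3e^{-\lambda m}$ for some $K_3>0$ and all $m\ge1$, then
\[
E\left[W_p(\Ln,\La)\right]\asymp\psi_n.
\]
\end{theorem}

\begin{proof}
Both bounds reduce to the series
\[
G(N)=\sum_{m\ge1}m^se^{-\lambda m}N^{-p/(dm)},\qquad s=p(1-1/d).
\]
With $u=\sqrt{p\log N/(\lambda d)}$, we have $e^{2\lambda u}G(N)=\sum_{m\ge1}m^se^{-\lambda(m-u)^2/m}$. For $u/2\le m\le2u$, we have $m^s\asymp u^s$, and $(m-u)^2/m$ is within a factor $2$ of $(m-u)^2/u$. By comparison with a Gaussian integral, these terms have sum $\asymp u^{s+1/2}$ as $N\to\infty$. All other $m$ satisfy $(m-u)^2/m\ge(m+u)/6$ and contribute $O(e^{-\lambda u/6})$ in total. Thus
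\begin{equation}\label{eq:G}
G(N)\asymp u^{s+1/2}e^{-2\lambda u}\asymp\psi_N^p,
\end{equation}
and the same holds for the part of the series with $m\le2u$.

For the upper bound, we count the cells of Lemma~\ref{lm:cells} as multisets, as in \cite{ADSV,HJW}. If $N^{1/m}\ge2e$, run the proof of that lemma with $x=mN^{1/m}/(2e)\ge m$. The number of count vectors is at most
\[
\binom{k+m-1}{m}\le\left(\frac{e(k+m)}{m}\right)^m\le\left(\frac{2ex}{m}\right)^m=N,
\]
and the cells have diameter at most $A(2e)^{1/d}m^{1-1/d}N^{-1/(dm)}$. If $N^{1/m}<2e$, use $\fN_m$ as a single cell, of diameter at most $C_Dm$. Since $\log(2e)<2$, these values of $m$ contribute $O(N^{-\lambda/2})$ to $\sum_mq_m\Delta_m^p$. Lemma~\ref{lm:coupling} now gives
\[
E\left[W_p^p(\Ln,\La)\right]=O\left(G(N)+N^{-\lambda/2}+\sqrt{N/n}\right).
\]
Take $N=ne^{-b\sqrt{\log n}}$ with $b=6\sqrt{p\lambda/d}$. The last two terms are $o(\psi_n^p)$. For large $n$ we have $0\le\sqrt{\log n}-\sqrt{\log N}\le b$, so $G(N)\asymp\psi_n^p$ by \eqref{eq:G}.

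For the lower bound, we sharpen the estimate of $V_m$. For $x\in S$ and $v>0$,
\[
\int_Se^{-v\rho(x,y)}\,d\theta(y)=\int_0^\infty e^{-z}\,\theta\{y:\rho(x,y)\le z/v\}\,dz\le K_2\Gamma(d+1)v^{-d}.
\]
The exponential Markov inequality with $v=m/r$ yields
\[
V_m(r)\le\bigl(eK_2\Gamma(d+1)(r/m)^d\bigr)^m\qquad(r>0).
\]
Define $c>0$ by $eK_2\Gamma(d+1)c^d=1/2$. Take $r_m=c\,m^{1-1/d}n^{-1/(dm)}$ for $m\le(\log n)^{2/3}$, and $r_m=0$ otherwise. Then $n\,m!\,V_m(r_m)\le2^{-m}m!/m^m\le1/2$, and $r_m\le c(\log n)^{2/3}e^{-(\log n)^{1/3}/d}\le c_D$ for large $n$. By Lemma~\ref{lm:lower}, every realization satisfies
\[
W_p^p(\Ln,\La)\ge\frac{K_3c^p}{2}\sum_{1\le m\le(\log n)^{2/3}}m^se^{-\lambda m}n^{-p/(dm)}.
\]
For $N=n$ large, the range of summation contains all $m\le2u$, so the right-hand side is $\asymp\psi_n^p$. Together with the upper bound and Jensen's inequality, this proves the theorem.
\end{proof}

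\begin{remark}
All hypotheses of Theorem~\ref{thm:exact} hold for a geometric number of independent uniform points in $[0,1]^d$. When $S$ is an interval, the first assertion needs only (A2), and it lowers the factor $(\log n)^{\frac12+\frac1{2p}}$ in \cite[Remark~1]{HJW} to $(\log n)^{\frac1{4p}}$. By the second assertion, this power is the best possible.
\end{remark}

\end{document}
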